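\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\eps}{\epsilon}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\hD}{\widehat{D}}

\title{Down-Set Convolution and\\ Near-Linear Multiplication Modulo Monomial Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
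To compute with power series in $n$ variables, one keeps a finite set of monomials that is closed under taking divisors, that is, one works modulo a zero-dimensional monomial ideal. If $N$ monomials are kept, can two series be multiplied with $N \log^{O(1)} N$ operations? This is known for special truncations, such as total degree or two variables. The known general method, due to Schost (2005) and van der Hoeven and Schost (2013), loses a factor equal to the largest degree of a kept monomial, and is quadratic in the worst case.

We answer the question affirmatively. For every such ideal, any number of variables and every commutative ring, $O(N \log^4 N (\log\log N)^3)$ ring operations suffice. The algorithm is deterministic and division-free. We also obtain near-linear online multiplication, division, logarithm and exponential, and we show that every complex monomial algebra of dimension $N$ has tensor rank $O(N \log^2 N)$.

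Our algorithm resembles the strategy that Bringmann and Nakos developed for top-$k$-convolution: cut a restricted convolution into full products on boxes, let the boxes overshoot the boundary, and charge the overshoot to the output. We prove that in high dimension the boxes cannot be multiplied independently at near-linear cost. Our main new ingredient lets them share their work, at a price that depends on the number of boxes along a monotone path rather than on the degree.
\end{abstract}

\section{Introduction}

\subsection{Power Series Modulo a Monomial Ideal}

Truncated multiplication of power series is a basic operation of computer algebra. It underlies Newton iteration, Hensel lifting and the computation of higher derivatives. In one variable a truncation is just a degree bound, and fast polynomial multiplication solves the problem with a near-linear number of operations over every ring~\cite{CK91}. In $n$ variables, a truncation is a finite \emph{down-set} $D \subseteq \NN^n$ of exponents, meaning that $b \le a \in D$ implies $b \in D$. The monomials with exponents outside $D$ span an ideal $I_D$, and every zero-dimensional monomial ideal is of this form. Input and output then consist of $O(N)$ coefficients, where $N = |D|$.

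Near-linear algorithms are known for several shapes of $D$. Lecerf and Schost~\cite{LS03} treated truncation in total degree in characteristic zero; see~\cite{HL13} for other coefficient rings. For boxes, Schost~\cite{Sch05} obtained $O(N^{1+c})$ for every $c>0$, and the homotopy method of Bostan, Chowdhury, van der Hoeven and Schost~\cite{BCHS11} gives\footnote{We write $\tO(N)$ for $N \log^{O(1)} N$. All hidden constants are absolute. In particular, they do not depend on $n$.} $\tO(N)$ when the sides are powers of two. The case $D = \{0,1\}^n$ is the subset convolution of Bj\"orklund, Husfeldt, Kaski and Koivisto~\cite{BHKK07}, and their trimmed transforms~\cite{BHKK10} extend it to down-sets inside $\{0,1\}^n$. For $n=2$, Hyun, Melczer, Schost and St-Pierre~\cite{HMSS19} handle every $D$ by enlarging it to a staircase with few steps. Rounding to powers of two in this manner is possible for any $n$, but loses a factor exponential in $n$.

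For arbitrary $D$, Schost~\cite{Sch05} proved that the bilinear complexity over a large enough field is $O(\delta N)$. Here $\delta = 1 + \max_{a \in D} (a_1 + \dots + a_n)$ is the regularity of $I_D$. Van der Hoeven and Schost~\cite{HS13} supplied the fast evaluation and interpolation routines that turn this bound into an algorithm, which retains the factor $\delta$.

Neither loss is small in general. The regularity can be linear in $N$. The hyperbolic cross $D = \{a \in \NN^n \mid \prod_i (a_i+1) \le 2^n\}$ suffers from both losses: it has $N \le 4^n (\sum_{j \ge 1} j^{-2})^n < 8^n$, and hence $\delta \ge 2^n > N^{1/3}$. This line of work thus leaves the following question open. To our knowledge, the answer was unknown even for bilinear complexity over $\mathbb{C}$.

\begin{question} \label{q:main}
Can one multiply modulo $I_D$ with $\tO(|D|)$ operations, for every finite down-set $D$?
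\end{question}

\subsection{Restricted Convolution}

Question~\ref{q:main} concerns a \emph{restricted convolution}: among all products $f_a g_b$, only those with $a+b \in D$ matter. Bringmann and Nakos~\cite{BN20} studied a one-dimensional problem of this kind, where the vectors are sparse and the restriction is $a+b \le u$. They cover the relevant pairs by rectangles $A \times B$ and run an unrestricted convolution on each, at cost about $|A+B|$. Rectangles may cross the boundary, and the heart of their analysis is to bound the superfluous sums in terms of the output size. With Ruzsa's triangle inequality they reach exponent $4/3$. With a grid of mesh about $\zeta u$ they reach a cost that is linear, up to a factor $1/\zeta$, in the number of sums below the relaxed bound $(1+\zeta)u$. They apply this to \textsc{SubsetSum} and do not consider monomial ideals.

\subsection{Our Contribution}

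We settle Question~\ref{q:main} over every commutative ring. We give a grid algorithm whose cost is near-linear in the size of $D$ dilated by $1+\zeta$, with an overhead that is polynomial in $1/\zeta$ \emph{in every dimension}. We then show that for $\zeta \le 1/\log N$ the dilated set has size $O(N)$. The algorithm also has an online version, which solves recursive equations in near-linear time.

\section{Results and Techniques}

\subsection{Preliminaries}

Let $\NN = \{0,1,\ldots\}$. Logarithms are binary. Vectors are compared coordinatewise, and for $a \in \NN^n$ we put $|a| = \sum_i a_i$ and $x^a = \prod_i x_i^{a_i}$. The \emph{support} of $a$ is $\{i \mid a_i > 0\}$. Throughout, $R$ is a commutative ring with $1$, $D \subseteq \NN^n$ is a down-set of size $N \ge 4$, and $L = \log N$. We identify $R[D] := R[x_1,\ldots,x_n]/I_D$ with the polynomials $\sum_{a \in D} f_a x^a$. Counting the points below $a$ gives the following fact.

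\begin{observation} \label{obs:below}
Every $a \in D$ satisfies $\prod_i (1+a_i) \le N$. In particular, its support has size at most $L$.
\end{observation}

A \emph{ring operation} is an addition, subtraction or multiplication, starting from the inputs and the constants $0,1$. The set $D$ is given as a list of vectors, each stored by its non-zero entries. In our multiplication algorithms, the sequence of ring operations depends only on $D$, and a deterministic word RAM generates it with polylogarithmic overhead.

We use one external result.

\begin{theorem}[\cite{CK91}] \label{thm:ck}
Over any ring, two univariate polynomials of degree less than $t$ can be multiplied with $\M(t) = O(t \log t \log\log t)$ ring operations.
\end{theorem}

It has two standard consequences~\cite[Chapters 8 and 9]{GG13}. A product in $R[\eps,\eta]/\langle \eps^t, \eta^{t'} \rangle$ costs $O(\M(tt'))$ ring operations, and a power series with constant term $\pm 1$ can be inverted modulo $\eps^t$ with $O(\M(t))$ ring operations.

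\subsubsection{Problem Definitions}

\begin{definition}[Down-Set Convolution]
Given $D$ and $f,g \in R[D]$, compute their product in $R[D]$, that is, the values $\sum_{b+b'=a} f_b g_{b'}$ for all $a \in D$.
\end{definition}

In the next variant, the input may depend on earlier output.

\begin{definition}[Online Down-Set Convolution]
Given $D$, the algorithm visits its points in a linear order of its choice that extends $\le$. On visiting $a$, it must output
\[ c_a := \sum_{b+b'=a,\; b,b' \ne 0} f_b g_{b'}, \]
and only afterwards does it receive $f_a$ and $g_a$.
\end{definition}

\subsubsection{Coverings and Dilations}

The following two notions are the analogues for down-sets of the coverings and of the relaxed upper bound in~\cite{BN20}.

\begin{definition}
A \textbf{covering} of $D$ is a family $\mathcal{C}$ of pairs $(A,B)$ of subsets of $D$ such that every $(a,b) \in D \times D$ with $a+b \in D$ lies in $A \times B$ for some $(A,B) \in \mathcal{C}$. Its \textbf{cost} is $\sum_{(A,B) \in \mathcal{C}} |A+B|$.

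For $\zeta > 0$, the \textbf{dilation} of $D$ is $D_\zeta := \{ a \in \NN^n \mid a \le (1+\zeta) b \text{ for some } b \in D \}$.
\end{definition}

\subsection{Formal Statement of Results}

\subsubsection{Main Results}

Most of our work goes into an algorithm whose cost is measured by a dilation of $D$.

\begin{theorem}[Relaxed Bound, Section~\ref{sec:core}] \label{thm:relaxed}
For every integer $K \ge 2$, down-set convolution can be solved with $O\big( |D_{1/K}| \cdot K (K+L) L^2 \log^3 (KL) \big)$ ring operations.
\end{theorem}

The overshoot can be charged to the output.

\begin{lemma}[Dilation Estimate, Section~\ref{sec:dilation}] \label{lem:dilation}
For every $\zeta > 0$ we have $|D_\zeta| \le (1+\zeta)^{L} N$.
\end{lemma}

Together, these statements answer Question~\ref{q:main}.

\begin{theorem}[Near-Linear Multiplication, Section~\ref{sec:dilation}] \label{thm:main}
For every commutative ring $R$, every $n$ and every down-set $D \subseteq \NN^n$ of size $N$, two elements of $R[D]$ can be multiplied with $O(N \log^4 N (\log\log N)^3)$ ring operations.
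\end{theorem}

For example, Dirichlet convolution on any divisor-closed set of $N$ integers, given in factored form, takes $\tO(N)$ ring operations. As another example, take a division-free circuit of size $s$ and a point $z$. Evaluating the circuit at $z+x$ in $R[D]$ yields all its Taylor coefficients with exponents in $D$, using $s \cdot \tO(N)$ ring operations.

Coverings alone cannot prove Theorem~\ref{thm:main}, whatever the shapes of their sets.

\begin{theorem}[Lower Bound on Coverings, Section~\ref{sec:lb}] \label{thm:lb}
Every covering of $D = \{0,1\}^n$ has cost at least $(9/4)^n \ge N^{1.169}$.
\end{theorem}

\subsubsection{Additional Results: Bilinear Complexity}

The \emph{tensor rank}, or bilinear complexity, of an algebra over a field is the least $r$ for which its product can be written as $fg = \sum_{t=1}^r \ell_t(f) \ell'_t(g) w_t$, with linear forms $\ell_t,\ell'_t$ and fixed elements $w_t$. We replace the regularity in Schost's bound by $\log^2 N$.

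\begin{theorem}[Tensor Rank, Section~\ref{sec:rank}] \label{thm:rank}
If $\FF$ is an algebraically closed field of characteristic other than $2$, then $\FF[D]$ has tensor rank $O(N \log^2 N)$.
\end{theorem}

\subsubsection{Additional Results: Online Convolution and Other Operations}

\begin{theorem}[Online Convolution, Section~\ref{sec:online}] \label{thm:online}
Online down-set convolution can be solved with $O(N \log^6 N (\log\log N)^3)$ ring operations.
\end{theorem}

\begin{corollary}[Division, Logarithm and Exponential, Section~\ref{sec:online}] \label{cor:ops}
Let $f,g \in R[D]$. If $g_0$ is a unit whose inverse is given, then $f/g$ can be computed with $\tO(N)$ ring operations. If $R$ contains $\mathbb{Q}$ and $f_0 = 0$, then $\ln(1+f)$ and $\exp(f)$ can be computed with $\tO(N)$ ring operations and divisions by integers.
\end{corollary}

\subsection{Overview of Techniques}

\paragraph{A geometric grid.}
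As in~\cite[Section 6]{BN20}, we cut each axis into intervals and keep the grid cells that meet the relevant region. A uniform grid would waste too much near the coordinate hyperplanes. We therefore use $K$ intervals of length $1$, then $K$ of length $2$, then $K$ of length $4$, and so on. The cells meeting $D$ stay inside $D_{1/K}$. The overshoot is bounded by a volume argument, which takes the place of the sumset estimates in~\cite{BN20}. The grid has a second useful property: each of these cells is at most $KL$ grid steps from the origin, even when $D$ contains monomials of degree close to $N$.

\paragraph{Independent products do not suffice.}
In~\cite{BN20}, one product is computed for each relevant \emph{pair} of intervals. A sum is then produced about $1/\zeta$ times. We would pay this factor once for each non-zero coordinate, and Theorem~\ref{thm:lb} shows that no other choice of rectangles avoids a polynomial loss. We need one product per \emph{cell}, applied to linear combinations of the input blocks, in the spirit of Toom's multiplication~\cite{Toom63}.

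\paragraph{Sharing work between cells.}
Let $\eps$ be a new variable. To the $k$-th interval, of length $m_k$, we attach a binomial $p_k = x^{m_k} - \beta_k$, where $\beta_k$ is a multiple of $\eps$. A cell thus receives one binomial in each variable. We multiply modulo the binomials of each cell, recombine the results by Chinese remaindering, and set $\eps = 0$. The recombination is triangular, so it needs only the cells that meet $D$.

The binomials are not coprime at $\eps = 0$, so recombination divides by powers of $\eps$. The key point is that these powers are small. For $j<k$, the length $m_j$ divides $m_k$, and hence $p_k \bmod p_j$ does not involve $x$. We choose the $\beta_k$ so that this remainder vanishes only to order $O(\log K)$ at $\eps=0$. Each grid step therefore costs $O(\log K)$ digits of precision, \emph{however long the interval is}. With at most $KL$ steps, polylogarithmic precision suffices.

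\paragraph{Connection to earlier deformations.}
Deforming $I_D$ is the idea of Schost~\cite{Sch05}, in the tradition of approximate bilinear algorithms~\cite{Bini80}. His deformation corresponds to intervals that all have length one. The number of grid steps is then the degree, which explains the factor $\delta$. Applying a triangular transform to a down-set one coordinate at a time appears in~\cite{BHKK10,HS13}. Enlarging the staircase appears in~\cite{HMSS19}, and inside a cell we use the method of~\cite{BCHS11}. The new part is the deformation by binomials of nested degrees on a fine geometric grid, with its precision analysis.

\subsection{Organization}

Section~\ref{sec:dilation} proves the dilation estimate and derives Theorem~\ref{thm:main} from Theorem~\ref{thm:relaxed}. Section~\ref{sec:box} treats a single cell. Section~\ref{sec:core} presents the grid algorithm and proves Theorems~\ref{thm:relaxed} and~\ref{thm:rank}. The lower bound is in Section~\ref{sec:lb}, and the online algorithm is in Section~\ref{sec:online}.

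\section{Dilating a Down-Set} \label{sec:dilation}

\begin{proof}[Proof of Lemma~\ref{lem:dilation}]
We count points according to their support. Fix a non-empty set $P \subseteq \{1,\ldots,n\}$, and let $N_P$ be the number of points of $D$ with support exactly $P$. Pad vectors indexed by $P$ with zeros, and put
\[ \Omega := \{ z \in \mathbb{R}_{>0}^P \mid \lceil z \rceil \in D \}. \]
This is a disjoint union of $N_P$ half-open unit cubes.

Let $a \in D_\zeta$ have support $P$, say $a \le (1+\zeta) b$ with $b \in D$. Every $z \in \prod_{i \in P} (a_i-1,a_i]$ satisfies $\lceil z/(1+\zeta) \rceil \le b$, so this cube lies in $(1+\zeta)\Omega$. Different points $a$ give disjoint cubes. Comparing volumes, there are at most $(1+\zeta)^{|P|} N_P$ such points. By Observation~\ref{obs:below}, $N_P = 0$ unless $|P| \le L$. Summing over $P$ and adding the origin proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
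Apply Theorem~\ref{thm:relaxed} with $K = \lceil L \rceil$. Lemma~\ref{lem:dilation} gives $|D_{1/K}| \le (1+1/K)^K N \le eN$.
\end{proof}

\section{Multiplication in a Box} \label{sec:box}

Inside a cell we cannot afford to double every side, as a full polynomial product would. The next lemma avoids this. It is an instance of the homotopy method of~\cite{BCHS11}, and we include a proof of the version we need.

\begin{lemma}[after \cite{BCHS11}] \label{lem:box}
Let $S$ be a commutative ring, let $b_1,\ldots,b_n \in S$, and let $\mu_1,\ldots,\mu_n$ be powers of two with product $2^d$. Put $S' := S[\eta]/\langle \eta^{2d+1} \rangle$. A product in
\[ S[x_1,\ldots,x_n]/\langle x_1^{\mu_1}-b_1,\ldots,x_n^{\mu_n}-b_n \rangle \]
can be computed with $O((d+1)2^d)$ ring operations in $S$ and $S'$.
\end{lemma}

\begin{proof}
Variables with $\mu_i = 1$ do not occur in reduced polynomials, so we ignore them. For each other $i$, list the powers $x_i^{\mu_i/2},\ldots,x_i^4,x_i^2,x_i$. Concatenate the lists and name the entries $y_1,\ldots,y_d$. Reduced polynomials in $x$ correspond to multilinear polynomials in $y$. The relations become $y_t^2 = z_t$, where $z_t$ is either $y_{t-1}$ or one of the $b_i$. Consider the deformed relations
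\[ q_t := y_t^2 - (1-\eta) y_t - \eta z_t \qquad (1 \le t \le d). \]
Let $f,g \in S[y]$ be multilinear, so that $fg$ has total degree at most $2d$. Replacing $y_t^2$ by $(1-\eta)y_t + \eta z_t$ lowers the $y$-degree of a monomial by at least one and raises its $\eta$-degree by at most one. Hence $fg$ is congruent, modulo $q_1,\ldots,q_d$, to a polynomial $w \in S[\eta][y]$ that is multilinear in $y$ and has $\eta$-degree at most $2d$. Setting $\eta = 1$ in $w$ gives the desired product. By the degree bound, it suffices to find the image of $w$ in $S'[y]$.

For $z \in S'$, the map $\Phi(r) = r^2 + \eta r - \eta z$ sends $\eta S'$ to itself and satisfies $\Phi(r) - \Phi(r') = (r-r')(r+r'+\eta)$. Iterating it $2d+1$ times from $0$ therefore gives a fixed point $r_0 \in \eta S'$. Both $r_0$ and $r_1 := 1-\eta-r_0$ are roots of $Y^2 - (1-\eta)Y - \eta z$. Their difference lies in $1 + \eta S'$ and is inverted by a geometric series. All this takes $O(d)$ operations in $S'$.

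Build a complete binary tree of depth $d$ as follows. A node at depth $t-1$ has values for $y_1,\ldots,y_{t-1}$, and thus for $z_t$. Its children assign the corresponding roots $r_0,r_1$ to $y_t$. Every leaf is a common zero of $q_1,\ldots,q_d$, so $w$ and $fg$ agree at all leaves.

To evaluate a multilinear polynomial at the leaves, a node holding $v + y_t v'$ passes $v + r_0 v'$ and $v + r_1 v'$ to its children. This takes $O(2^d)$ operations per level. It can be undone at the same cost, since $r_1 - r_0$ is a unit. We thus evaluate $f$ and $g$, multiply their values, and recover $w$.
\end{proof}

\section{Relaxed Version of Down-Set Convolution} \label{sec:core}

We now prove Theorem~\ref{thm:relaxed}. Fix an integer $K \ge 2$ and put $h := \lfloor KL \rfloor$.

\subsection{A Geometric Ingredient: The Grid}

For $k \in \NN$ define
\[ m_k := 2^{\lfloor k/K \rfloor}, \qquad u_k := m_0 + \dots + m_{k-1}, \qquad U_k := \{u_k,\ldots,u_k+m_k-1\}. \]
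The intervals $U_k$ partition $\NN$, and $U_0 = \{0\}$. For $\kk = (k_1,\ldots,k_n) \in \NN^n$, the \emph{cell} $Q_\kk := U_{k_1} \times \dots \times U_{k_n}$ has lowest corner $u_\kk := (u_{k_1},\ldots,u_{k_n})$. Let
\[ E := \{ \kk \in \NN^n \mid u_\kk \in D \}, \qquad \hD := \bigcup_{\kk \in E} Q_\kk. \]
Both $E$ and $\hD$ are down-sets.

\begin{claim}[Properties of the grid] \label{cl:grid}
The following hold.
\begin{enumerate}
\item $D \subseteq \hD \subseteq D_{1/K}$.
\item Every $\kk \in E$ satisfies $|\kk| \le h$ and $|Q_\kk| \le N$.
\item $m_k \le u_k$ for all $k \ge 1$.
\end{enumerate}
\end{claim}

\begin{proof}
Write $k = qK + r$ with $0 \le r < K$. Then $u_k = K(2^q-1) + r 2^q$. Using $1+t \ge 2^t$ for $0 \le t \le 1$, we get
\begin{equation} \label{eq:grid}
 m_k - 1 \le u_k/K \qquad \text{and} \qquad 1 + u_k/K = 2^q (1 + r/K) \ge 2^{k/K}.
\end{equation}
By the first inequality, every $a \in Q_\kk$ satisfies $u_\kk \le a \le (1+1/K) u_\kk$. This proves part 1. By~\eqref{eq:grid}, both $|Q_\kk|$ and $2^{|\kk|/K}$ are at most $\prod_i (1+u_{k_i})$. For $\kk \in E$ this product is at most $N$ by Observation~\ref{obs:below}, which proves part 2. Part 3 is clear if $m_k = 1$, and otherwise $u_k \ge 2(m_k-1) \ge m_k$.
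\end{proof}

\subsection{An Algebraic Ingredient: Nested Binomials}

Let $T := R[[\eps]]$. An element of $T$, or a polynomial over $T$, is \emph{known to precision $\sigma$} if we have computed it modulo $\eps^\sigma$. Given $\beta_0,\beta_1,\ldots \in \eps T$, put
\[ p_k(x) := x^{m_k} - \beta_k \qquad \text{and} \qquad \gamma_{jk} := \beta_j^{\,m_k/m_j} - \beta_k \quad \text{for } j<k. \]
Since $m_j$ divides $m_k$, we have
\begin{equation} \label{eq:nested}
 p_k \equiv \gamma_{jk} \pmod{p_j}.
\end{equation}
We say that the sequence $(\beta_k)$ has \emph{loss} $\lambda$ if every $\gamma_{jk}$ equals $\eps^v$ times a unit of $T$, for some $v \le \lambda$.

\begin{claim}[Small loss over every ring] \label{cl:loss}
Write $k \bmod K = \sum_t e_t 2^t$ with $e_t \in \{0,1\}$, and set $\beta_k := \eps + \sum_t e_t \eps^{t+2}$. This sequence has loss $\lambda := \lceil \log K \rceil + 1$, and all the units involved have constant term $\pm 1$.
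\end{claim}

\begin{proof}
If $m_j < m_k$, then $\eps^2$ divides $\beta_j^{\,m_k/m_j}$, so the lowest term of $\gamma_{jk}$ is $-\eps$. If $m_j = m_k$, then $j$ and $k$ differ modulo $K$. Let $t \le \lceil \log K \rceil - 1$ be the lowest binary position in which their remainders differ. The lowest term of $\gamma_{jk} = \beta_j - \beta_k$ is then $\pm \eps^{t+2}$.
\end{proof}

We use this sequence and work to precision $\tau := \lambda h + 1$.

Polynomials over $T$ will be described in two ways. Let $\pi_k := p_0 \cdots p_{k-1}$, and for $a \in U_k$ let $\phi_a := x^{a-u_k} \pi_k$. This polynomial is monic of degree $a$ and congruent to $x^a$ modulo $\eps$. Hence the products $\phi_a := \prod_i \phi_{a_i}(x_i)$, for $a \in \NN^n$, form a basis of $T[x_1,\ldots,x_n]$.

\begin{definition}
Let $F \in T[x_1,\ldots,x_n]$. Its \textbf{Newton coordinates} $F[a]$ are given by $F = \sum_a F[a] \phi_a$. Its \textbf{residue} at the cell $Q_\kk$ is its remainder modulo $p_{k_1}(x_1),\ldots,p_{k_n}(x_n)$. For $a \in Q_\kk$, the \textbf{residue coordinate} $F\langle a \rangle$ is the coefficient of $x^{a-u_\kk}$ in this residue.
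\end{definition}

Modulo $\eps$, the Newton coordinates of $F$ are its ordinary coefficients. Residues, on the other hand, can be multiplied cell by cell.

\subsection{Description of the Algorithm}

We read the input coefficients as Newton coordinates, convert to residues, multiply, and convert back; see Algorithm~\ref{alg:main}. The two conversions are specified in Claim~\ref{cl:multi}.

\begin{algorithm}[ht]
\caption{Down-Set Convolution} \label{alg:main}
\begin{algorithmic}[1]
\Procedure{Multiply}{$D,f,g,K$}
\State List $E$ and $\hD$
\State Let $F = \sum_{a \in D} f_a \phi_a$ and $G = \sum_{a \in D} g_a \phi_a$ \Comment{stored by Newton coordinates}
\State Compute $F\langle a \rangle$ and $G\langle a \rangle$ to precision $\tau$, for all $a \in \hD$ \label{ln:eval}
\For{$\kk \in E$}
  \State Multiply the two residues at $Q_\kk$, using Lemma~\ref{lem:box} with $S = T/\langle \eps^\tau \rangle$ \label{ln:mult}
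\EndFor
\State From these residues of $H = FG$, compute $H[a] \bmod \eps$ for all $a \in \hD$ \label{ln:interp}
\State \Return $(H[a] \bmod \eps)_{a \in D}$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\subsection{Analysis}

We begin with one variable. Part 2 of the next claim is the central step: the loss of precision counts intervals, not degrees.

\begin{claim}[Conversion on a line] \label{cl:uni}
Let $F = \sum_k F_k \pi_k \in T[x]$ be any polynomial, where $\deg F_k < m_k$, and let $\rho_k := F \bmod p_k$. Let $\ell \ge 0$ and $1 \le \sigma \le \tau$. Each of the following takes $O\big(\M(\tau) \sum_{k \le \ell} k m_k\big)$ ring operations.
\begin{enumerate}
\item Given $F_0,\ldots,F_\ell$ to precision $\sigma$, compute $\rho_0,\ldots,\rho_\ell$ to precision $\sigma$.
\item Given $\rho_0,\ldots,\rho_\ell$ to precision $\sigma > \lambda \ell$, compute $F_k$ to precision $\sigma - \lambda k$ for every $k \le \ell$.
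\end{enumerate}
\end{claim}

\begin{proof}
For $0 \le j \le k$ define
\[ Y_{k,j} := \Big( \sum_{t=j}^k F_t \, p_j p_{j+1} \cdots p_{t-1} \Big) \bmod p_k. \]
Then $Y_{k,k} = F_k$. Also $Y_{k,0} = \rho_k$, because $p_k$ divides $\pi_t$ for $t>k$. Since $\deg F_j < m_k$, Horner's rule gives
\begin{equation} \label{eq:horner}
 Y_{k,j} = F_j + \big( p_j Y_{k,j+1} \bmod p_k \big) \qquad (j<k).
\end{equation}
For polynomials of degree $O(m_k)$, multiplication by a binomial and division with remainder by a monic binomial take $O(m_k)$ operations in $T$ and lose no precision. Part 1 follows by applying~\eqref{eq:horner} for $j = k-1,\ldots,0$, separately for each $k$.

For part 2 we treat $k = 0,1,\ldots,\ell$ in order. Suppose that $F_j$ is known to precision $\sigma - \lambda j$ for all $j<k$. Starting from $Y_{k,0} = \rho_k$, we compute $Y_{k,j}$ to precision $\sigma - \lambda j$ for $j = 1,\ldots,k$.

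To pass from $j$ to $j+1$, put $V := Y_{k,j} - F_j$, which is known to precision $\sigma - \lambda j$. By~\eqref{eq:horner} there is an exact identity
\begin{equation} \label{eq:quot}
 p_j Y_{k,j+1} = V + p_k C \qquad \text{with } C \in T[x], \ \deg C < m_j.
\end{equation}
Reducing modulo $p_j$ and using~\eqref{eq:nested}, we obtain
\[ \gamma_{jk} \, C = -(V \bmod p_j). \]
Write $\gamma_{jk} = \eps^v \omega$ with $v \le \lambda$ and $\omega$ a unit. We shift the right-hand side down by $v$ powers of $\eps$ and multiply by $\omega^{-1}$. This gives $C$ to precision $\sigma - \lambda(j+1)$. By~\eqref{eq:quot}, $Y_{k,j+1}$ is the quotient of $V + p_k C$ by the monic binomial $p_j$, so we get it to the same precision.

This step takes $O(m_k)$ operations on series truncated at order at most $\tau$. That count includes the $\log(m_k/m_j)$ squarings that produce $\gamma_{jk}$, and the inversion of $\omega$, which is division-free by Claim~\ref{cl:loss}. There are $k$ steps for each $k$, and the last one yields $Y_{k,k} = F_k$.
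\end{proof}

In the next claim, $F$ may have non-zero Newton coordinates outside $\hD$. This is needed when we apply it to $H$.

\begin{claim}[Conversion on the grid] \label{cl:multi}
Let $F \in T[x_1,\ldots,x_n]$ be any polynomial. Each of the following takes $O(|\hD| \, h \, \M(\tau))$ ring operations.
\begin{enumerate}
\item Given $(F[a])_{a \in \hD}$ to precision $\tau$, compute $(F\langle a \rangle)_{a \in \hD}$ to precision $\tau$.
\item Given $(F\langle a \rangle)_{a \in \hD}$ to precision $\tau$, compute $(F[a])_{a \in \hD}$ to precision $1$.
\end{enumerate}
\end{claim}

\begin{proof}
For $a,b \in \NN$, let $W_{a,b} := \phi_b\langle a \rangle$ be the univariate residue coordinate. For $0 \le i \le n$ and $a \in \NN^n$ put
\[ Z_i(a) := \sum_{b_1,\ldots,b_i \in \NN} W_{a_1,b_1} \cdots W_{a_i,b_i} \; F[b_1,\ldots,b_i,a_{i+1},\ldots,a_n] \;\in\; T. \]
These sums are finite, and $Z_0(a) = F[a]$. A residue of $\prod_i \phi_{b_i}(x_i)$ is the product of the univariate residues, so $Z_n(a) = F\langle a \rangle$.

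Consider a line in direction $i$, obtained by fixing all other coordinates. Along it, the values of $Z_{i-1}$ are the Newton coordinates of a univariate polynomial, and the values of $Z_i$ are its residue coordinates. If the line meets $\hD$, it does so in $U_0 \cup \dots \cup U_\ell$ for some $\ell$, because $E$ is a down-set. Claim~\ref{cl:uni} therefore converts between $Z_{i-1}$ and $Z_i$ on $\hD$ without reading any value outside $\hD$. Doing this for $i = 1,\ldots,n$ gives part 1.

For part 2 we take $i = n,\ldots,1$, with the following invariant:
\begin{equation} \label{eq:inv}
 \text{on each cell $Q_\kk$ with $\kk \in E$, we know $Z_i$ to precision } \tau - \lambda (k_{i+1} + \dots + k_n).
\end{equation}
This holds for $i=n$. Along a line in direction $i$, the precision in~\eqref{eq:inv} is a constant $\sigma$. The last cell of $\hD$ on the line has $k_i = \ell$, so Claim~\ref{cl:grid} gives $\ell + k_{i+1} + \dots + k_n \le h$. Hence $\sigma > \lambda \ell$. Claim~\ref{cl:uni} now yields $Z_{i-1}$ to precision $\sigma - \lambda k_i$, which is the invariant for $i-1$. At the end, $Z_0$ is known to precision $\tau - \lambda |\kk| \ge 1$.

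It remains to bound the cost. On lines with $\ell = 0$ the conversion is the identity, so we work in place and never visit them. The other lines are found by sorting the pairs $(a,i)$ with $a \in \hD$ and $a_i > 0$, of which there are at most $L |\hD|$. The cost of a line in direction $i$ amounts to $O(k_i \M(\tau))$ for each of its points in $Q_\kk$. Summed over all directions, a point pays $O(|\kk| \, \M(\tau)) = O(h \, \M(\tau))$. In particular, no factor $n$ arises.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:relaxed}]
By Claim~\ref{cl:multi}, line~\ref{ln:eval} finds the residues of $F$ and $G$ to precision $\tau$. Reduction modulo the binomials of a cell is a ring homomorphism, so line~\ref{ln:mult} finds the residues of $H = FG$ to precision $\tau$. By Claim~\ref{cl:multi} again, line~\ref{ln:interp} finds $H[a] \bmod \eps$. Modulo $\eps$ we have $\phi_a \equiv x^a$, and hence $F \equiv f$, $G \equiv g$ and $H \equiv fg$. Thus $H[a] \bmod \eps$ is the coefficient of $x^a$ in $fg$.

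The conversions cost $O(|\hD| \, h \, \M(\tau))$. Since $|Q_\kk| \le N$, we apply Lemma~\ref{lem:box} with $d \le L$, so a cell costs $O(|Q_\kk| \, L \, \M(\tau L))$ operations in $R$. We have $h \le KL$, $\tau = O(KL \log K)$ and $\M(t) = O(t \log^2 t)$. The total is therefore
\[ O\Big( |\hD| \big( h \, \M(\tau) + L \, \M(\tau L) \big) \Big) = O\Big( |\hD| \, (K^2 L^2 + K L^3) \log^3 (KL) \Big). \]
Finally, $|\hD| \le |D_{1/K}|$ by Claim~\ref{cl:grid}.
\end{proof}

\subsection{Bilinear Complexity} \label{sec:rank}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Take $K = \lceil L \rceil$, so that $|\hD| \le eN$ and $h = O(L^2)$. Choose distinct non-zero $\alpha_0,\ldots,\alpha_{K-1} \in \FF$, and now set $\beta_k := \alpha_{k \bmod K} \, \eps$. The coefficient of $\eps$ in $\gamma_{jk}$ is $\alpha_{j \bmod K} - \alpha_{k \bmod K}$ if $m_j = m_k$, and $-\alpha_{k \bmod K}$ otherwise. So this sequence has loss $1$. The correctness proof above uses only the loss, once we allow constants from $\FF$. Hence Algorithm~\ref{alg:main} is correct with $\tau = h+1$.

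Lines~\ref{ln:eval} and~\ref{ln:interp} apply $\FF$-linear maps, so only line~\ref{ln:mult} contributes to the rank. View the two truncated residues at $Q_\kk$ as polynomials of $\eps$-degree at most $h$. Reducing a monomial of their product uses each binomial at most once, and at most $L$ variables occur. The reduced product thus has $\eps$-degree at most $2h + \lfloor L \rfloor$, and is a linear function of its values at $2h + \lfloor L \rfloor + 1$ distinct non-zero values of $\eps$.

At such a value, every $p_k$ has $m_k$ distinct roots, since $m_k$ is a power of two and the characteristic is not $2$. The algebra of the cell is then isomorphic to $\FF^{|Q_\kk|}$, which has rank $|Q_\kk|$. Summing over values and cells, $\FF[D]$ has rank at most $(2h+L+1) |\hD| = O(N L^2)$.
\end{proof}

\section{Lower Bound on Coverings} \label{sec:lb}

We use a weak form of an inequality of Woodall~\cite{Woo77} and of Hajela and Seymour~\cite{HS85}, which has a short proof.

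\begin{lemma} \label{lem:cube}
All $A,B \subseteq \{0,1\}^n$ satisfy $|A+B| \ge (3/4)^n |A| |B|$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Split $A$ and $B$ by their last coordinate into parts of sizes $s_0,s_1$ and $t_0,t_1$. Counting separately the sums with last coordinate $0$, $2$ and $1$, we get
\[ |A+B| \ge (3/4)^{n-1} \big( s_0 t_0 + s_1 t_1 + \max\{s_0 t_1, s_1 t_0\} \big). \]
The bracket equals $|A||B| - \min\{s_0 t_1, s_1 t_0\}$, and the minimum is at most $\sqrt{s_0 s_1} \sqrt{t_0 t_1} \le |A||B|/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Exactly $3^n$ pairs $(a,b)$ have $a+b \in \{0,1\}^n$. Every covering thus satisfies $\sum_{(A,B) \in \mathcal{C}} |A||B| \ge 3^n$. By Lemma~\ref{lem:cube}, its cost is at least $(9/4)^n = N^{\log(9/4)}$, and $\log(9/4) > 1.169$.
\end{proof}

\section{Reducing Online Convolution to Down-Set Convolution} \label{sec:online}

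The small depth of the grid is useful a second time: it splits the online problem into few rounds. Inside a cell we use the usual halving scheme for online multiplication~\cite{FS74,Hoe02}.

\begin{proof}[Proof of Theorem~\ref{thm:online}]
Use the grid with $K = \lceil L \rceil$. We first visit the origin and output $c_0 = 0$. No $c_a$ involves $f_0$ or $g_0$, so we treat both as zero. We also set $f_a = g_a = 0$ on $\hD \setminus D$, and produce no output there.

In round $r = 1,\ldots,h$ we visit the cells $Q_\kk$ with $\kk \in E$ and $|\kk| = r$. Let $f^{<r}$ and $g^{<r}$ consist of the coefficients received in earlier rounds. The round starts by computing $f^{<r} g^{<r}$ in $R[D]$ with Theorem~\ref{thm:main}.

Consider such a cell, a point $a \in Q_\kk \cap D$, and a decomposition $a = b + b'$. Each of $b,b'$ lies in $Q_\kk$ or in a cell visited before this round. If $b \in Q_\kk$, then $b'$ lies in the box $Q_\kk - u_\kk$. By part 3 of Claim~\ref{cl:grid}, this whole box was visited before this round. In particular, $b$ and $b'$ are not both in $Q_\kk$, and
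\begin{equation} \label{eq:online}
 c_a = (f^{<r} g^{<r})_a + \sum_{b \in Q_\kk,\; b \le a,\; b \ne a} ( f_b \, g_{a-b} + g_b \, f_{a-b} ).
\end{equation}
All the factors $f_{a-b}$ and $g_{a-b}$ are already known.

We keep an accumulator for each $a$, initialized to the first term of~\eqref{eq:online}, and call the following procedure on $Q = Q_\kk$. If $Q$ is a single point of $D$, output its accumulator and read its coefficients. If it is a single point outside $D$, do nothing. Otherwise, halve $Q$ along some coordinate into a lower part $Q^-$ and an upper part $Q^+$. Recurse on $Q^-$, add the terms of~\eqref{eq:online} with $b \in Q^-$ and $a \in Q^+$, and recurse on $Q^+$.

Two distinct points $b \le a$ of the cell are separated exactly once, and then $b \in Q^-$ and $a \in Q^+$. Hence the visiting order extends $\le$, and each accumulator equals $c_a$ when it is output.

If $Q$ has lowest corner $v$ and sides $\mu_1,\ldots,\mu_n$, then the amount added at $a \in Q^+$ is the coefficient of $x^{a-v}$ in
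\[ g^{<r} \sum_{b \in Q^-} f_b x^{b-v} \; + \; f^{<r} \sum_{b \in Q^-} g_b x^{b-v} \quad \bmod \langle x_1^{\mu_1},\ldots,x_n^{\mu_n} \rangle. \]
Lemma~\ref{lem:box} with $S = R$ computes this with $O(|Q| \, L \, \M(L))$ ring operations. The recursion has depth at most $L$, so all cells together cost $O(N L^2 \M(L))$. This is dominated by the $h = O(L^2)$ calls to Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ops}]
The quotient $q = f/g$ satisfies $q_0 = g_0^{-1} f_0$ and $q_a = g_0^{-1}(f_a - q_0 g_a - c_a)$ for $a \ne 0$, where $c$ is the online convolution of $q$ and $g$. One run of Theorem~\ref{thm:online} therefore computes $q$.

The derivation $\theta = \sum_i x_i \, \partial/\partial x_i$ multiplies $x^a$ by $|a|$, so it acts on $R[D]$. The identity $\theta \ln(1+f) = \theta f/(1+f)$ reduces the logarithm to a division. For $w = \exp(f)$ we have $\theta w = (\theta f) \, w$. Thus $w_0 = 1$ and $w_a = f_a + c_a/|a|$ for $a \ne 0$, where $c$ is the online convolution of $\theta f$ and $w$.
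\end{proof}

\section{Conclusion and Future Work}

Multiplication modulo a zero-dimensional monomial ideal has near-linear complexity, whatever the ideal, the number of variables and the commutative coefficient ring. We did not try to minimize the logarithmic factors. We end with three questions that our method does not answer.

\begin{question}
Can every down-set convolution be computed with $O(N \log^2 N)$ ring operations, matching the bound of~\cite{BHKK07} for subset convolution?
\end{question}

\begin{question}
Given a univariate power series $F$ and $g \in R[D]$ with $g_0 = 0$, can the composition $F(g)$ be computed with $\tO(N)$ ring operations for every $D$?
\end{question}

\begin{question}
Our online algorithm picks its own order. Is near-linear cost possible when the order is prescribed, for example by total degree?
\end{question}

\end{document}
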